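\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\d{\partial}
\def\eps{\varepsilon}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diam}{diam}

\title[A Short Proof of H\"older Stability for Time-Dependent Potentials]{A Short Proof of H\"older Stability for Time-Dependent Electromagnetic Potentials in the Schr\"odinger Equation on a Simple Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian and Tetlow proved that, on a simple Riemannian manifold, the Dirichlet-to-Neumann map of the Schr\"odinger equation determines time-dependent magnetic and electric potentials up to gauge, and determines both with H\"older stability once the divergence of the magnetic potential is fixed. We give a short proof of these results. It inserts two explicit wave packets into one Green identity, and needs neither corrected geometric optics solutions nor a separate argument for small magnetic potentials. The proof uses fewer derivatives of the potentials and gives estimates that are uniform in time.
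\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the Problem}
Throughout, $(\M,g)$ is a smooth, compact, simple Riemannian manifold of dimension $n\geq2$ (Definition \ref{d1}), with outward unit normal $\nu$. We fix $T>0$ and write $Q=(0,T)\times\M$ and $\Sigma=(0,T)\times\d\M$. A real $1$-form $A\in W^{2,\infty}(Q;T^\ast\M)$ and a function $q\in W^{1,\infty}(Q)$ define the operator
\begin{equation}\label{P}
P_{A,q}=i\d_t+\Delta_{g,A}+q,\qquad \Delta_{g,A}u=\Delta_gu+2iA(\nabla_gu)+i(\delta A)u-\abs{A}_g^2u,
\end{equation}
where $\delta A$ is the divergence of $A$. Consider the problem
\begin{equation}\label{ibvp}
P_{A,q}u=0\ \textrm{ in }Q,\qquad u=f\ \textrm{ on }\Sigma,\qquad u(0,\cdot)=0\ \textrm{ in }\M.
\end{equation}
Put $H^{r,s}((0,T)\times X)=H^r(0,T;L^2(X))\cap L^2(0,T;H^s(X))$, and let $H^{\frac94,\frac32}_0(\Sigma)$ consist of those $f\in H^{\frac94,\frac32}(\Sigma)$ with $f=\d_tf=0$ at $t=0$. For such $f$, problem \eqref{ibvp} has exactly one solution $u\in H^{1,2}(Q)$, and the Dirichlet-to-Neumann (D-to-N) map
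\[\Lambda_{A,q}:H^{\frac94,\frac32}_0(\Sigma)\to L^2(\Sigma),\qquad \Lambda_{A,q}f=\big(\d_\nu+iA(\nu)\big)u,\]
is bounded. This is the setting of \cite{KT}. The standard Galerkin argument behind it is given in \cite[Proposition 2.1]{KS}; see also \cite[Section 2]{T} for manifolds and \cite[Section 3]{KLV} for complex $q$. We shall only use data $f$ that vanish near $t=0$ and $t=T$.

Two pairs $(A_1,q_1)$ and $(A_2,q_2)$ are gauge equivalent when
\[A_2=A_1+d\phi,\qquad q_2=q_1-\d_t\phi\]
for some $\phi\in W^{3,\infty}(Q)$ vanishing on $\Sigma$. In that case $P_{A_1,q_1}e^{i\phi}=e^{i\phi}P_{A_2,q_2}$, so the two D-to-N maps agree. The inverse problem asks for the converse, and for a quantitative form of it.

\subsection{History of the Problem}
For potentials independent of time, H\"older stability is due to Bellassoued and Choulli \cite{BC} for the magnetic field in a Euclidean domain, and to Bellassoued and Dos Santos Ferreira \cite{BD} for the electric potential on a simple manifold. Bellassoued \cite{B} treated both potentials on a simple manifold, assuming that the solenoidal parts of the two magnetic potentials are close.

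For time-dependent potentials in a Euclidean domain, Eskin \cite{E} proved uniqueness. Estimates of logarithmic type followed in \cite{CKS,BA}, and H\"older estimates in the work of Kian and Soccorsi \cite{KS}. Kian and Tetlow \cite{KT} then obtained uniqueness and H\"older stability on every simple manifold, with no smallness condition. Later uniqueness theorems cover Hermitian connections \cite{T} and nonlinear equations \cite{KLV}. The papers \cite{KS,KT,T,KLV} all use waves whose amplitude is an expansion with at least two terms, found from successive transport equations.

\subsection{Main Results}
We reprove the three theorems of \cite{KT}, in the form below. The norm of a difference of D-to-N maps is the operator norm between the spaces above, and $A^{sol}$ is the solenoidal part of $A$, defined in Section \ref{section2}.

\begin{theorem}[Uniqueness]\label{T1}
Suppose that $A_j\in W^{3,\infty}(Q;T^\ast\M)$ and $q_j\in W^{1,\infty}(Q)$, $j=1,2$, and that
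\begin{equation}\label{match}
\d_x^\alpha(A_1-A_2)=0\ \textrm{ on }\Sigma,\qquad\abs{\alpha}\leq1.
\end{equation}
If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, then the two pairs are gauge equivalent.
\end{theorem}

\begin{theorem}[Stability for the Magnetic Potential]\label{T2}
Suppose that \eqref{match} holds and that
\begin{equation}\label{bound}
\norm{A_j}_{W^{2,\infty}(Q)}+\norm{q_j}_{W^{1,\infty}(Q)}\leq B,\qquad j=1,2.
\end{equation}
Then, with $C$ depending only on $(\M,g)$, $T$ and $B$,
\[\sup_{0\leq t\leq T}\norm{A_1^{sol}(t)-A_2^{sol}(t)}_{L^2(\M)}\leq C\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}^{\frac1{27}}.\]
\end{theorem}

\begin{theorem}[Stability for the Electric Potential]\label{T3}
In addition to \eqref{match} and \eqref{bound}, suppose that $\delta A_1=\delta A_2$ and that
\begin{equation}\label{qcond}
\norm{q_1-q_2}_{W^{2,\infty}(Q)}\leq B_1,\qquad\d_x^\alpha(q_1-q_2)=0\ \textrm{ on }\Sigma,\quad\abs{\alpha}\leq1.
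\end{equation}
Then, with $C$ depending only on $(\M,g)$, $T$, $B$ and $B_1$,
\[\sup_{0\leq t\leq T}\norm{q_1(t)-q_2(t)}_{L^2(\M)}\leq C\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}^{\frac1{216}}.\]
\end{theorem}

These statements contain \cite[Theorems 1--3]{KT}. There one assumes $A_j\in W^{6,\infty}$, $q_j\in W^{4,\infty}$ and \eqref{match} to order $5$. For stability one also assumes bounds on $A_j,q_j$ in $W^{5,\infty}$ and on $A_j$ in $H^{3n+4}$, with boundary agreement to order $3n+3$ for $A_j$ and, in the third theorem, to order $4$ for $q_j$. The estimates obtained there are in $L^2(Q)$, with magnetic exponent $\frac5{528}$. We have not tried to optimize our exponents.

Three observations shorten the argument.

First, a packet of frequency $\lambda$ crosses $\M$ in time $O(\lambda^{-1})$, so it can be built from the potentials frozen at any chosen instant. With a one-term amplitude, its residual is already $O(\lambda^{-1})$ in $L^1(0,T;L^2(\M))$. This removes the second transport equation of \cite{KT} and its time cutoff parameter.

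Second, the packets need not be corrected to exact solutions. Lemma \ref{L3} compares two D-to-N maps on arbitrary test functions, and its error terms are products of two residuals. No backward problem is solved, and no derivative of a remainder is estimated.

Third, the data give access to $1-e^{-i\rho}$, where $\rho$ is the ray transform of $A_1-A_2$. In \cite{KT}, $\rho$ is recovered by a Taylor expansion and an absorption argument under a smallness hypothesis, which is then removed by mollification and a continuity argument. We use instead that the real part $1-\cos\rho$ is nonnegative and is the derivative of $\rho-\sin\rho$. One application of Poincar\'e's inequality then bounds $\rho$.

The packets are those used for time-independent potentials in \cite{BD,B}, translated in time. That high-frequency Schr\"odinger waves propagate within time slices is classical \cite{L}, and an error bilinear in two residuals is the mechanism of Kohn's variational principle in scattering theory \cite{K}. A different differentiation argument removes the $2\pi\Z$ ambiguity of the phase in \cite{KS}. From \cite{KT} we retain the exact integration in \eqref{exact}, the gauge reduction in the proof of Theorem \ref{T1}, and the use of the magnetic estimate in the electric one. Apart from textbook analysis and the solvability of \eqref{ibvp}, the only results we quote are the ray transform estimates of Stefanov and Uhlmann \cite{SU}, which \cite{KT} also quotes.

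Section \ref{section2} states those estimates, and Section \ref{section3} introduces the packets. Section \ref{section4} bounds the ray transforms of both potentials by the data and proves Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} follow in Sections \ref{section5} and \ref{section6}.

\section{Notations}\label{section2}

We write $(\cdot,\cdot)_X$ for the inner product of $L^2(X)$, linear in the first argument, and $\norm{\cdot}_{L^pL^2}$ for the norm of $L^p(0,T;L^2(\M))$. Elements of $W^{k,\infty}$, $k\geq1$, are identified with their $C^{k-1,1}$ representatives, so they can be restricted to every time $t\in[0,T]$.

Orthogonal projection onto the closed subspace $dH^1_0(\M)$ splits each $\omega\in L^2(\M;T^\ast\M)$ as
\[\omega=\omega^{sol}+d\phi,\qquad\phi\in H^1_0(\M),\qquad\delta\omega^{sol}=0.\]
The map $\omega\mapsto\omega^{sol}$ is linear, does not increase the $L^2$ norm, and fixes $\omega$ when $\delta\omega=0$. We apply it to time-dependent forms at each time separately.

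\begin{definition}\label{d1}
A compact Riemannian manifold with boundary is simple if it is simply connected, has strictly convex boundary, and the exponential map at each point is a diffeomorphism from its domain onto the manifold.
\end{definition}

As usual, we enlarge $\M$ to a simple manifold $\M_1$ containing $\M$ in its interior. For $y\in\d\M_1$, let $S_y^+$ be the open hemisphere of inward unit vectors at $y$, with its round measure $d\theta$. The union of these hemispheres is $\d_+S\M_1$, and it carries the measure $d\theta\,d\sigma_g(y)$, where $\sigma_g$ is surface measure. The geodesic $\gamma_{y,\theta}(r)=\exp_y(r\theta)$ leaves $\M_1$ at $r=\tau_+(y,\theta)$.

\begin{definition}\label{d2}
The geodesic ray transforms of a function $f$ and of a $1$-form $\omega$ on $\M_1$ are
\[I_0f(y,\theta)=\int_0^{\tau_+(y,\theta)}f(\gamma_{y,\theta}(r))\,dr,\qquad I_1\omega(y,\theta)=\int_0^{\tau_+(y,\theta)}\omega(\gamma'_{y,\theta}(r))\,dr.\]
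Functions and forms given on $\M$ are first extended by zero.
\end{definition}

For $k=0,1$, the operator $I_k$ is bounded from $L^2(\M_1)$ to the $L^2$ space on $\d_+S\M_1$ with weight $\lvert\pair{\theta,\nu(y)}_g\rvert\leq1$. Let $I_k^\ast$ be its adjoint and $N_k=I_k^\ast I_k$. We use two facts from \cite[Sections 7 and 8, Theorems 3 and 4]{SU}; see also \cite[Section 2]{B}. The first is that, for all $f\in L^2(\M)$ and $\omega\in L^2(\M;T^\ast\M)$,
\begin{equation}\label{SU}
\norm{f}_{L^2(\M)}\leq C\norm{N_0f}_{H^1(\M_1)},\qquad\norm{\omega^{sol}}_{L^2(\M)}\leq C\norm{N_1\omega}_{H^1(\M_1)}.
\end{equation}
The second is that $N_k$ is a pseudodifferential operator of order $-1$, and is bounded from $H^1_0(\M)$ to $H^2(\M_1)$.

\begin{lemma}\label{L1}
For a function $f$ and a $1$-form $\omega$ in $H^1_0(\M)$,
\[\norm{f}^2_{L^2(\M)}\leq C\norm{I_0f}_{L^2(\d_+S\M_1)}\norm{f}_{H^1(\M)},\qquad\norm{\omega^{sol}}^2_{L^2(\M)}\leq C\norm{I_1\omega}_{L^2(\d_+S\M_1)}\norm{\omega}_{H^1(\M)}.\]
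\end{lemma}

\begin{proof}
In \eqref{SU}, use $\norm{v}_{H^1}^2\leq C\norm{v}_{L^2}\norm{v}_{H^2}$ on $\M_1$, and then the boundedness of $I_k^\ast$ and of $N_k$.
\end{proof}

From now on we assume \eqref{match} and \eqref{bound}. We abbreviate $P_j=P_{A_j,q_j}$ and $\Lambda_j=\Lambda_{A_j,q_j}$, and write $P_j^\ast=P_{A_j,\overline{q_j}}$ for the formal adjoint. We also put
\[A=A_1-A_2,\qquad q=q_1-q_2,\qquad\eps=\norm{\Lambda_1-\Lambda_2},\qquad m=\sup_{0\leq t\leq T}\norm{A(t)}_{L^2(\M)},\]
with $A$ and $q$ extended by zero outside $\M$. Unless stated otherwise, constants $C$ depend only on $(\M,g)$, $T$ and $B$. By \eqref{match}, $\norm{A(t)}_{W^{2,\infty}(\M_1)}\leq C$ for every $t$.

\section{Geometric Optics Packets}\label{section3}

Fix $t_0\in[0,T]$, $y\in\d\M_1$, and a function $h$ with $\norm{h}_{W^{2,\infty}(S_y^+)}\leq1$. In the polar coordinates $x=\exp_y(r\theta)$ there is a positive function $\mu$ such that
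\[dV_g=\mu^{\frac12}\,dr\,d\theta,\qquad\nabla_gr=\d_r,\qquad\abs{\nabla_gr}_g=1,\qquad\Delta_gr=\frac{\d_r\mu}{2\mu}.\]
Since $\M_1$ is simple, $r$, $\theta$ and $\mu^{\pm1}$ are smooth functions of $(y,x)$ on the compact set $\d\M_1\times\M$. The bounds below are therefore uniform in $y$, and the directions of the geodesics that meet $\M$ form a compact subset of $S_y^+$.

Extend $A_1(t_0)$ to a real form $\tilde A_1$, supported in the interior of $\M_1$, with $\|\tilde A_1\|_{W^{2,\infty}(\M_1)}\leq C$. Then $\tilde A_2=\tilde A_1-A(t_0)$ is such an extension of $A_2(t_0)$. Set
\[\Phi_j(r,\theta)=\int_0^r\tilde A_j(\gamma'_{y,\theta}(s))\,ds,\qquad\Phi(r,\theta)=\Phi_1-\Phi_2=\int_0^rA(t_0)(\gamma'_{y,\theta}(s))\,ds.\]
These real functions do not depend on $t$, and their norms in $W^{2,\infty}(\M)$ are at most $C$.

Let $\ell=\frac12(1+\diam\M_1)$ and $\lambda\geq\lambda_0:=\max(1,\ell/T)$. Choose an interval $J=[t_1,t_1+\ell/\lambda]\subset[0,T]$ containing $t_0$. With a fixed real $\chi\in C_0^\infty((0,1))$ satisfying $\int\chi^2=1$, define on $Q$
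\begin{equation}\label{packets}
a=\chi\big(2\lambda(t-t_1)-r\big)\mu^{-\frac14},\qquad U_1=e^{i\lambda(r-\lambda t)}\,a\,h(\theta)e^{-i\Phi_1},\qquad U_2=e^{i\lambda(r-\lambda t)}\,a\,e^{-i\Phi_2}.
\end{equation}
Then $U_1,U_2\in C_0^\infty((0,T);H^2(\M))$, and both vanish for $t\notin J$. Integrating first in $t$, we find for every $F\in L^1(\M)$ that
\begin{equation}\label{pairing}
2\lambda\,(FU_1,U_2)_Q=\int_{S_y^+}h(\theta)\int_0^{\tau_+(y,\theta)}Fe^{-i\Phi}\,dr\,d\theta.
\end{equation}

We write $O(G)$ for a quantity on $Q$ that vanishes for $t\notin J$ and has modulus at most $CG$. Since $J$ has length $\ell/\lambda$,
\begin{equation}\label{window}
\norm{O(1)}_{L^1L^2}\leq C\lambda^{-1},\qquad\norm{O(\lambda\abs{A})}_{L^1L^2}\leq Cm.
\end{equation}
For the same reason, $A_j$ and $q_j$ differ on $J\times\M$ from their values at $t_0$ by at most $C\lambda^{-1}$.

\begin{lemma}\label{L2}
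For $j=1,2$ we have
\begin{gather}
P_jU_j=O(1),\label{residual}\\
(P_1-P_2)U_j=\big(-2\lambda A(\d_r)+i\delta A+q\big)U_j+O(\abs{A}),\label{difference}\\
\norm{U_1}_{H^{\frac94,\frac32}(\Sigma)}\norm{U_2}_{L^2(\Sigma)}\leq C\lambda^{\frac72}.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
Write $U_j=e^{i\lambda(r-\lambda t)}b_j$. The amplitude $b_j$ and its spatial derivatives up to order two are $O(1)$, and
\[e^{-i\lambda(r-\lambda t)}P_jU_j=i(\d_t+2\lambda\d_r+\lambda\Delta_gr)b_j-2\lambda A_j(\d_r)b_j+(\Delta_{g,A_j}+q_j)b_j.\]
The last term is $O(1)$. We have $(\d_t+2\lambda\d_r+\lambda\Delta_gr)a=0$ and $\d_r\Phi_j=A_j(t_0)(\d_r)$ on $\M$, so the first two terms add up to
\[2\lambda\big(A_j(t_0)-A_j(t)\big)(\d_r)\,b_j=O(1).\]
This proves \eqref{residual}. Next, \eqref{P} gives
\[(P_1-P_2)U_j=2iA(\nabla_gU_j)+\big(i\delta A-\pair{A,A_1+A_2}_g+q\big)U_j,\]
and \eqref{difference} follows because $\nabla_gU_j=i\lambda U_j\nabla_gr+O(1)$.

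Finally, $\d_t^kU_j=O(\lambda^{2k})$ for $k=0,\dots,3$, so $\norm{U_j}_{H^k(0,T;L^2(\d\M))}\leq C\lambda^{2k-\frac12}$. By interpolation this also holds for $k=\frac94$, where the bound is $C\lambda^4$. The trace theorem gives
\[\norm{U_1}_{L^2(0,T;H^{\frac32}(\d\M))}\leq C\norm{U_1}_{L^2(0,T;H^2(\M))}\leq C\lambda^{\frac32}.\]
The two factors in \eqref{trace} are thus at most $C\lambda^4$ and $C\lambda^{-\frac12}$.
\end{proof}

\section{Unique Determination of the Potentials up to Gauge}\label{section4}

The following comparison of the two D-to-N maps does not require the test functions to solve any equation.

\begin{lemma}\label{L3}
For all $U,V\in C_0^\infty((0,T);H^2(\M))$,
\[\abs{\big((P_1-P_2)U,V\big)_Q}\leq\eps\norm{U}_{H^{\frac94,\frac32}(\Sigma)}\norm{V}_{L^2(\Sigma)}+C\sum_{j=1,2}\norm{P_jU}_{L^1L^2}\norm{P_j^\ast V}_{L^1L^2}.\]
\end{lemma}

\begin{proof}
Let $u_j$ solve \eqref{ibvp} for the operator $P_j$ with $f=U\vert_\Sigma$. Then $w_j=U-u_j\in H^{1,2}(Q)$ vanishes on $\Sigma$ and at $t=0$, and $P_jw_j=P_jU$. Since $(\Delta_{g,A_j}w_j,w_j)_\M$ is real,
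\[\frac12\frac{d}{dt}\norm{w_j}^2_{L^2(\M)}=\Imag(P_jU-q_jw_j,w_j)_\M,\]
and Gronwall's inequality gives $\norm{w_j}_{L^\infty L^2}\leq C\norm{P_jU}_{L^1L^2}$. By Green's formula,
\[(P_jU,V)_Q=(P_jw_j,V)_Q=(\d_\nu w_j,V)_\Sigma+(w_j,P_j^\ast V)_Q,\qquad j=1,2.\]
As $A_1=A_2$ on $\Sigma$, we have $\d_\nu(w_1-w_2)=(\Lambda_2-\Lambda_1)f$. Subtract the two identities and apply the Cauchy--Schwarz inequality.
\end{proof}

Applied to the packets, this controls the ray transforms of both potentials at each time.

\begin{lemma}\label{L4}
For all $t_0\in[0,T]$, $y\in\d\M_1$ and $\lambda\geq\lambda_0$,
\begin{equation}\label{magnetic}
\norm{I_1[A(t_0)](y,\cdot)}^3_{L^2(S_y^+)}\leq C\big(\eps\lambda^{\frac72}+\lambda^{-1}\big).
\end{equation}
If moreover $\delta A=0$ and $\norm{h}_{W^{2,\infty}(S_y^+)}\leq1$, then
\begin{equation}\label{electric}
\Big\lvert\int_{S_y^+}h(\theta)\,I_0[q(t_0)](y,\theta)\,d\theta\Big\rvert\leq C\big(\eps\lambda^{\frac92}+m\lambda+\lambda^{-1}\big).
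\end{equation}
\end{lemma}

\begin{proof}
The operator $P_j^\ast-P_j$ is multiplication by a bounded function. Hence \eqref{residual} and \eqref{difference} show that $P_1U_1$ and $P_2^\ast U_2$ are $O(1)$, while $P_2U_1$ and $P_1^\ast U_2$ are $O(1+\lambda\abs{A})$. Take $U=U_1$ and $V=U_2$ in Lemma \ref{L3}. By \eqref{window}, each product of residuals is at most $C\lambda^{-1}(\lambda^{-1}+m)$. Together with \eqref{trace}, this yields
\begin{equation}\label{D}
D:=\big((P_1-P_2)U_1,U_2\big)_Q,\qquad\abs{D}\leq C\big(\eps\lambda^{\frac72}+m\lambda^{-1}+\lambda^{-2}\big).
\end{equation}

To prove \eqref{magnetic}, take $h=1$ and write $\rho=I_1[A(t_0)](y,\cdot)$. Freezing $A$ at $t_0$ in \eqref{difference} gives
\[(P_1-P_2)U_1=-2\lambda(\d_r\Phi)U_1+O(1).\]
By \eqref{pairing} and \eqref{window}, $D$ therefore differs by at most $C\lambda^{-1}$ from
\begin{equation}\label{exact}
-\int_{S_y^+}\int_0^{\tau_+(y,\theta)}(\d_r\Phi)e^{-i\Phi}\,dr\,d\theta=i\int_{S_y^+}\big(1-e^{-i\rho}\big)\,d\theta.
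\end{equation}
Taking imaginary parts, and using \eqref{D} with $m\leq C$, we obtain
\[\int_{S_y^+}(1-\cos\rho)\,d\theta\leq C\big(\eps\lambda^{\frac72}+\lambda^{-1}\big).\]
The real function $\rho$ has compact support in the hemisphere $S_y^+$, and $\abs{\rho}+\abs{\nabla_\theta\rho}\leq C$. The quotient $(s-\sin s)/s^3$ extends to a continuous positive function on $\R$, so $\abs{\rho}^3\leq C\abs{\rho-\sin\rho}$. Poincar\'e's inequality in $W_0^{1,1}(S_y^+)$ now gives
\[\int_{S_y^+}\abs{\rho}^3d\theta\leq C\int_{S_y^+}\abs{\rho-\sin\rho}d\theta\leq C\int_{S_y^+}(1-\cos\rho)\abs{\nabla_\theta\rho}d\theta\leq C\int_{S_y^+}(1-\cos\rho)\,d\theta.\]
Since $\norm{\rho}_{L^2}\leq C\norm{\rho}_{L^3}$, this proves \eqref{magnetic}.

Now let $\delta A=0$. Freezing only $q$ in \eqref{difference} gives
\[(P_1-P_2)U_1=q(t_0)U_1+O\big(\lambda\abs{A}+\lambda^{-1}\big).\]
By \eqref{pairing} and \eqref{window}, $2\lambda D$ differs by at most $C(m\lambda+\lambda^{-1})$ from
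\[\int_{S_y^+}h(\theta)\int_0^{\tau_+(y,\theta)}q(t_0)e^{-i\Phi}\,dr\,d\theta.\]
Here $\lvert e^{-i\Phi}-1\rvert\leq\abs{\Phi}\leq I_0\big[\abs{A(t_0)}\big](y,\theta)$. Replacing $e^{-i\Phi}$ by $1$ thus changes the integral by at most $C\norm{A(t_0)}_{L^1(\M)}\leq Cm$, and \eqref{electric} follows from \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $\eps=0$. Letting $\lambda\to\infty$ in \eqref{magnetic} gives $I_1[A(t)]=0$ for every $t$. By \eqref{SU}, $A(t)=-d\phi(t)$ for a real $\phi(t)\in H^1_0(\M)$. This identity persists on $\M_1$ after extension by zero, so $\phi(t)$ is $C^1$ there. In polar coordinates about any fixed $y\in\d\M_1$,
\[\phi(t,r,\theta)=-\int_0^rA(t)(\gamma'_{y,\theta}(s))\,ds.\]
It follows that $\d_t^k\phi$ is bounded for $k\leq3$. As $d\phi=-A\in W^{3,\infty}(Q;T^\ast\M)$, we conclude that $\phi\in W^{3,\infty}(Q)$, with $\phi\vert_\Sigma=0$ and $A_2=A_1+d\phi$.

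Put $q_3=q_1-\d_t\phi\in W^{1,\infty}(Q)$. By gauge invariance, the pairs $(A_2,q_3)$ and $(A_2,q_2)$ have the same D-to-N map, so Lemma \ref{L4} applies to them with $\eps=m=0$. Letting $\lambda\to\infty$ in \eqref{electric} and varying $h$, we find that $I_0[q_3(t)-q_2(t)]=0$ almost everywhere, for every $t$. By \eqref{SU}, $q_2=q_3=q_1-\d_t\phi$.
\end{proof}

\section{Stable Determination of the Magnetic Potential}\label{section5}

It remains only to choose the frequency in Lemma \ref{L4}.

\begin{proof}[Proof of Theorem \ref{T2}]
For $\eps>1$ the estimate follows from \eqref{bound}, so let $\eps\leq1$. In \eqref{magnetic} take $\lambda=\lambda_0\eps^{-\frac29}$, or let $\lambda\to\infty$ if $\eps=0$. The right-hand side is then at most $C\eps^{\frac29}$, uniformly in $t_0$ and $y$. Integration over $y\in\d\M_1$ gives
\[\norm{I_1[A(t_0)]}_{L^2(\d_+S\M_1)}\leq C\eps^{\frac2{27}}.\]
Since $A(t_0)$ is bounded in $H^1_0(\M)$, Lemma \ref{L1} yields $\norm{A^{sol}(t_0)}_{L^2(\M)}\leq C\eps^{\frac1{27}}$ for every $t_0\in[0,T]$.
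\end{proof}

\section{Stable Recovery of the Electric Potential}\label{section6}

In this section constants may also depend on $B_1$.

\begin{proof}[Proof of Theorem \ref{T3}]
Again we may assume $\eps\leq1$. Since $\delta A=0$, we have $A=A^{sol}$, and Theorem \ref{T2} gives $m\leq C\eps^{\frac1{27}}$. By \eqref{qcond}, the zero extension of $q(t_0)$ is bounded in $W^{2,\infty}(\M_1)$. Hence there is $C_1>0$ such that $\norm{I_0[q(t_0)](y,\cdot)}_{W^{2,\infty}(S_y^+)}\leq C_1$ for all $t_0$ and $y$. With $h=C_1^{-1}\overline{I_0[q(t_0)](y,\cdot)}$, estimate \eqref{electric} becomes
\[\norm{I_0[q(t_0)](y,\cdot)}^2_{L^2(S_y^+)}\leq C\big(\eps\lambda^{\frac92}+\eps^{\frac1{27}}\lambda+\lambda^{-1}\big).\]
Take $\lambda=\lambda_0\eps^{-\frac1{54}}$, or let $\lambda\to\infty$ if $\eps=0$. The right-hand side is then at most $C\eps^{\frac1{54}}$, and integration over $y$ gives
\[\norm{I_0[q(t_0)]}_{L^2(\d_+S\M_1)}\leq C\eps^{\frac1{108}}.\]
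Since $q(t_0)$ is bounded in $H^1_0(\M)$, Lemma \ref{L1} yields $\norm{q(t_0)}_{L^2(\M)}\leq C\eps^{\frac1{216}}$ for every $t_0\in[0,T]$.
\end{proof}

\end{document}
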